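# Shortest time of magnetization reversal by impurity relaxation in a single domain grain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reversal of a uniaxial grain damped by two-level impurities is studied at any depth of level modulation and any ratio of precession frequency to relaxation rate. In a constant field the reversal follows the Landau-Lifshitz law with an explicit angle-dependent damping parameter. For an axially symmetric set of impurities with constant relaxation rates, we find the shortest reversal time over all easy-axis fields, of any strength and any time dependence. This time is fixed by the peak of the nonlinear impurity absorption, with a relative error that is linear in the concentration and uniform in the initial and final angles. For randomly oriented impurities the fastest rate of escape from the easy axis is obtained exactly, at any concentration.

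## I. INTRODUCTION

An axially symmetric grain in a field along its easy axis can reverse only by passing angular momentum to its surroundings. With a constant damping parameter, the Landau-Lifshitz equation gives a reversal time that falls as the inverse of the field [1], so a strong enough pulse would switch the grain arbitrarily fast. Whether this is possible depends on the microscopic channel of relaxation.

The channel considered here is that of impurity ions, which act through the 'slow-relaxing' [2] and 'fast-relaxing' [3] mechanisms. Safonov and Bertram [4] formulated both for large motions. They reduced their equations to the Landau-Lifshitz form under two conditions: the level modulation is small compared with $k_BT$, and the impurities relax much faster than the magnetization precesses. Later they kept a finite relaxation time and obtained the first correction in the amplitude [5].

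Equations of motion with memory have also been derived for linear baths [6,7]. Simulations of a spin coupled to conduction electrons show that a strong constant field can suppress the reversal [8]. Optimal switching pulses have been found for constant damping, and they rely on transverse fields [9,10]. The closest results on longitudinal control concern a quantum two-level system. Its weak decay under frequency modulation is an overlap of the modulation and bath spectra [11]. In a memoryless rate equation it is reset fastest at the peak of the bath spectrum [12], and control in a Lorentzian bath is studied in Ref. [13]. These works suggest tuning the precession to the absorption peak. They do not bound the reversal time of a grain, where the bath response is retarded, depends nonlinearly on the angle, and acts back on the motion.

We first remove both conditions of Ref. [4] for a constant field, Eqs. (5)–(10). We then obtain the main result, Eq. (19), which gives matching lower and upper bounds on the reversal time over all easy-axis fields.

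## II. MODEL

We use the model of Ref. [4]. Let $\mathbf m=(\sin\theta\cos\varphi,\,-\sin\theta\sin\varphi,\,\cos\theta)$, and let a field $H(t)$ be applied along $-z$. The energy density, multiplied by $\gamma/M_s$, is

$$E=\tfrac12\gamma H_K\sin^2\theta+\gamma H\cos\theta+c\,\big\langle \Omega_0n+\mathbf w\cdot\mathbf m\,(n-\tfrac12)+2\,\mathrm{Re}(\sigma^*\,\mathbf e\cdot\mathbf m)\big\rangle. \tag{1}$$

Here $H_K$ is the anisotropy field, and $c=\hbar\gamma N/M_sV$ is the concentration of $N$ impurities in a grain of volume $V$. Brackets denote the average over impurities. Each has a bare splitting $\Omega_0$, a population $n$, a transverse spin component $\sigma$, and exchange vectors $\mathbf w$ (real) and $\mathbf e$ (complex), which include the sum over host neighbors.

The precession equation reads

$$\dot\theta=\frac{1}{\sin\theta}\frac{\partial E}{\partial\varphi},\qquad \dot\varphi=-\frac{1}{\sin\theta}\frac{\partial E}{\partial\theta}. \tag{2}$$

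With $\Omega=\Omega_0+\mathbf w\cdot\mathbf m$ and $n_T(\Omega)=[\exp(\hbar\Omega/k_BT)+1]^{-1}$, the impurities obey

$$\dot n=-\Gamma_\parallel(\Omega)\,[n-n_T(\Omega)], \tag{3}$$

$$\dot\sigma=-[\Gamma_\perp(\Omega)+i\Omega]\,\sigma-i(1-2n)\,\mathbf e\cdot\mathbf m. \tag{4}$$

The impurity parameters have any distribution with bounded support. The rates are smooth and not smaller than some $\Gamma_0>0$.

For $t\le0$ the magnetization is held at $\theta=\theta_0$, $\varphi=0$, and the impurities are stationary. The reversal time $t_r$ is the first time at which $\theta=\theta_1$, where $0<\theta_0<\theta_1<\pi$. We shall use the variable $\xi=\ln\tan(\theta/2)$, for which $d\xi=d\theta/\sin\theta$ and $\sin\theta=1/\cosh\xi$.

## III. EQUATIONS OF MOTION

### A. General solution

Consider a constant field for which $\omega_0(\theta)=\gamma(H-H_K\cos\theta)$ is positive on $[\theta_0,\theta_1]$. No symmetry of the impurities is needed here. At fixed $\theta$ and $\varphi=\omega_0t$, Eqs. (3) and (4) have a unique periodic solution $\tilde n(\theta,\varphi)$, $\tilde\sigma(\theta,\varphi)$. Define

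$$\alpha(\theta)=\frac{\overline{\partial E/\partial\varphi}}{\omega_0\sin^2\theta}, \tag{5}$$

where the derivative is taken at fixed $n,\sigma$ and then evaluated on this solution, and the bar denotes the mean over $\varphi$. If $\alpha>0$ on $[\theta_0,\theta_1]$, then as $c\to0$

$$t_r=\int_{\theta_0}^{\theta_1}\frac{d\theta}{\alpha(\theta)\,\omega_0(\theta)\sin\theta}\,\big[1+O(c)\big]. \tag{6}$$

This is the Landau-Lifshitz reversal time with damping $\alpha(\theta)$. It is derived in Appendix A by the standard method of averaging [14].

### B. Slow relaxation

Let $\mathbf e=0$ and $\mathbf w\cdot\mathbf m=w_z\cos\theta+w_\perp\sin\theta\cos(\varphi-\psi)$. Writing $\Omega_s=\Omega(\theta,\varphi-\omega_0s)$, we have

$$\tilde n=\int_0^\infty\Gamma_\parallel(\Omega_s)\,n_T(\Omega_s)\exp\Big[-\int_0^s\Gamma_\parallel(\Omega_{s'})\,ds'\Big]ds. \tag{7}$$

Define $\hat\Omega$ by $n_T(\hat\Omega)=\tilde n$. Over one period, $\tilde n\dot\Omega$ and $(\hat\Omega-\Omega)\,d\tilde n/dt$ have the same mean. Hence

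$$\alpha=\frac{c}{\omega_0^2\sin^2\theta}\Big\langle\,\overline{\Gamma_\parallel(\Omega)\,[n_T(\hat\Omega)-n_T(\Omega)]\,(\Omega-\hat\Omega)}\,\Big\rangle. \tag{8}$$

Since $n_T$ is decreasing, $\alpha>0$ unless $w_\perp=0$ for almost all impurities.

If $\Gamma_\parallel$ does not depend on $\Omega$, only the first harmonic of $n_T$ contributes to the mean torque. An integration by parts gives $-cw_\perp\overline{n_T\cos(\varphi-\psi)}=\chi(\theta)\sin\theta$, where

$$\chi(\theta)=-cw_\perp^2\int_0^{2\pi}\frac{dx}{2\pi}\,\sin^2x\;n_T'(\Omega_0+w_z\cos\theta+w_\perp\sin\theta\cos x). \tag{9}$$

Equation (3) multiplies this harmonic by $\Gamma_\parallel/(\Gamma_\parallel+i\omega_0)$, so

$$\alpha(\theta)=\Big\langle\frac{\chi(\theta)\,\Gamma_\parallel}{\Gamma_\parallel^2+\omega_0^2(\theta)}\Big\rangle. \tag{10}$$

For small modulation and $\omega_0\ll\Gamma_\parallel$ this becomes $cw_\perp^2|n_T'(\Omega_0)|/2\Gamma_\parallel$ at every angle. That is the value $\alpha_1/2$ which Ref. [4] derived for small motions and observed numerically for a full reversal. The next term in the expansion of Eq. (9) is the $n_T'''$ correction of Ref. [5].

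We now allow any $H(t)$ and make two assumptions:

(i) The ensemble is axially symmetric: the azimuth $\psi$ of each kind of impurity is uniformly distributed.

(ii) The relaxation rates of each impurity are constants. They may differ between impurities.

Put $M=\sin\theta\,e^{i\varphi}$. The impurity term of Eq. (1) depends on $\mathbf m$ through $h_z\cos\theta-\mathrm{Re}(M^*h)$, where $h_z=c\langle w_z(n-\frac12)\rangle$ and $h=-c\langle w_\perp n\,e^{i\psi}\rangle$. Equations (2) become

$$\dot\theta=-\mathrm{Im}(e^{-i\varphi}h), \tag{11}$$

$$\dot\varphi=\gamma H(t)-\gamma H_K\cos\theta+h_z+\cot\theta\;\mathrm{Re}(e^{-i\varphi}h). \tag{12}$$

Multiply Eq. (3) by $-cw_\perp e^{i\psi}$ and average over $\psi$. The source term becomes $\Gamma_\parallel\chi(\theta)M$, and therefore

$$h(t)=\int_0^\infty k\big(\theta(t-s),s\big)\,M(t-s)\,ds, \tag{13}$$

$$k=k_{\rm slow}=\big\langle\chi(\theta)\,\Gamma_\parallel\, e^{-\Gamma_\parallel s}\big\rangle. \tag{14}$$

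These equations are exact at any modulation depth. The first harmonic decouples from the others in the same way as in the Malkus water wheel [15].

### C. Fast relaxation

Write $\mathbf e\cdot\mathbf m=e_z\cos\theta+e_+Me^{-i\psi}+e_-M^*e^{i\psi}$. As in Eq. (13) of Ref. [4], we replace $\Omega$ and $n$ in Eq. (4) by $\Omega_0$ and $n_T(\Omega_0)$. This is exact for impurities with $\mathbf w=0$.

Then $\sigma=\sigma_0+\sigma_+e^{-i\psi}+\sigma_-e^{i\psi}$. The field $h_z$ acquires the term $2c\,\mathrm{Re}\langle e_z^*\sigma_0\rangle$, and $h$ acquires $-2c\langle e_+^*\sigma_++e_-\sigma_-^*\rangle$. Solving for $\sigma_\pm$, we recover Eqs. (11)–(13) with $k=k_{\rm slow}+k_{\rm fast}$, where

$$k_{\rm fast}=2ic\,\big\langle P\,e^{-\Gamma_\perp s}\big(|e_+|^2e^{-i\Omega_0s}-|e_-|^2e^{i\Omega_0s}\big)\big\rangle,\qquad P=1-2n_T(\Omega_0). \tag{15}$$

Both mechanisms are thus described by one nonlinear absorption function, $A(\theta,\omega)=-\mathrm{Im}\int_0^\infty k(\theta,s)\,e^{-i\omega s}ds$. Explicitly,

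$$A=\Big\langle\frac{\chi(\theta)\Gamma_\parallel\,\omega}{\Gamma_\parallel^2+\omega^2}\Big\rangle+2c\,\Big\langle\frac{P|e_-|^2\Gamma_\perp}{\Gamma_\perp^2+(\omega-\Omega_0)^2}-\frac{P|e_+|^2\Gamma_\perp}{\Gamma_\perp^2+(\omega+\Omega_0)^2}\Big\rangle. \tag{16}$$

## IV. SHORTEST REVERSAL TIME

Let $t_{\min}$ be the infimum of $t_r$ over all locally integrable fields $H(t)$. No limit is placed on their amplitude or bandwidth.

### A. Constant rates

Consider Eqs. (11)–(15). Let $A_p(\theta)=\max_\omega A(\theta,\omega)$ be the height of the absorption peak, and let $\omega_p(\theta)$ be the smallest frequency at which it is reached. We assume $A_p>0$ on $[0,\pi]$. This holds whenever the slow mechanism is present, because its term dominates Eq. (16) at large $\omega$. Define

$$t_p=\int_{\theta_0}^{\theta_1}\frac{d\theta}{A_p(\theta)\sin\theta}. \tag{17}$$

Three dimensionless numbers control the error. The first, $\varepsilon$, is the smallest constant such that

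$$|\partial_\xi^{\,j}k|\le\varepsilon\,\Gamma_0^2\,e^{-\Gamma_0s},\qquad j=0,1,2. \tag{18}$$

It is proportional to $c$. The other two are

$$\rho=\frac{\varepsilon\Gamma_0}{\min A_p}\ge1,\qquad \nu=\frac{\sup|\omega_p|+\mathrm{Var}\,\omega_p}{\Gamma_0},$$

where Var is the total variation on $[0,\pi]$. Both are finite and independent of $c$.

*If $2\rho(8+\nu)\varepsilon<1$, then for all $0<\theta_0<\theta_1<\pi$*

$$\boxed{\;\frac{t_p-2\rho^2/\Gamma_0}{1+13\rho^2\varepsilon}\;\le\;t_{\min}\;\le\;\frac{t_p+\rho\nu/\Gamma_0}{1-2\rho(5+\nu)\varepsilon}\;} \tag{19}$$

The proof is given in Appendix B. Since $t_p\ge(\xi_1-\xi_0)/\varepsilon\Gamma_0$, it follows that $t_{\min}=t_p[1+O(c)]$, uniformly over all end angles with $\xi_1-\xi_0\ge1$.

The lower bound does not follow from averaging. The field may vary as fast as the impurities relax, or faster, and so may keep them far from any periodic state. Equation (19) shows that such fields gain nothing at leading order.

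The upper bound is achieved by a bounded field that keeps the precession at the peak. Along the trajectory it is

$$\gamma H=\omega_p+\gamma H_K\cos\theta+O(c), \tag{20}$$

with $\omega_p$ updated in small steps as $\theta$ advances.

The time $t_p$ does not depend on the anisotropy field. For the slow mechanism with one common rate $\Gamma$, we have $\omega_p=\Gamma$ and $A_p=\langle\chi(\theta)\rangle/2$. In that case $t_p$ does not depend on the relaxation rate either.

### B. Arbitrary rates

A positive minimum time does not rely on assumption (ii). Let $\mathbf e=0$, keep assumption (i), and let the rates depend in any way on splitting, field and time.

Denote by $\delta n(\theta)$ the difference between the largest and smallest values of $n_T(\Omega_0+\mathbf w\cdot\mathbf m)$ over all directions with polar angle at most $\theta$. Let $\theta_m(t)$ be the largest angle reached up to time $t$. By Eq. (3), $n$ stays in an interval of length $\delta n(\theta_m)$, and this interval is the same for all $\psi$.

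In $\dot\theta=-c\langle w_\perp n\sin(\varphi-\psi)\rangle$ we may subtract the midpoint of that interval from $n$. The mean of $|\sin|$ is $2/\pi$, so $\dot\theta\le(c/\pi)\langle w_\perp\delta n(\theta_m)\rangle$. The same bound holds for $\dot\theta_m$. Thus, at any concentration,

$$t_{\min}\ge\frac{\pi}{c}\int_{\theta_0}^{\theta_1}\frac{d\theta}{\langle w_\perp\,\delta n(\theta)\rangle}. \tag{21}$$

If assumption (i) is dropped as well, $|n-\frac12|\le\frac12$ still gives $t_{\min}\ge2(\theta_1-\theta_0)/c\langle w_\perp\rangle$. We do not claim that these two bounds are sharp.

## V. EXAMPLE

Let $\mathbf e=0$. Let all impurities have the same $\Omega_0$, the same rate $\Gamma$ and the same $|\mathbf w|=w$, with the direction of $\mathbf w$ isotropically distributed. By symmetry $\langle\mathbf w\,n_T\rangle$ is parallel to $\mathbf m$. Therefore $\langle\chi(\theta)\rangle$ is a constant at every temperature:

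$$\chi_0=-\frac{cw}{2}\int_{-1}^1\mu\;n_T(\Omega_0+w\mu)\,d\mu\;\le\;\frac{cw}{4}. \tag{22}$$

At high temperature $\chi_0\simeq cw^2|n_T'(\Omega_0)|/3$. For $|\Omega_0|<w$ it tends to $(cw/4)(1-\Omega_0^2/w^2)$ as $T\to0$. The small-modulation formula would instead vanish or diverge in this limit.

The low-frequency damping parameter is $\alpha_0=\chi_0/\Gamma$. With $\Delta=\xi_1-\xi_0$ we have $t_p=2\Delta/\chi_0$.

For a constant field and $\theta_1=\pi-\theta_0$, Eqs. (6) and (10) give, to relative order $c$,

$$t_r=\frac1{\alpha_0}\int_{\xi_0}^{\xi_1}\frac{d\xi}{\omega_0}+\frac{\gamma H}{2\Gamma}\,t_p. \tag{23}$$

The first term is the usual Landau-Lifshitz time. The second grows with the field. Since Eq. (6) requires $H>H_K\cos\theta_0$, these constant fields are slower than the field (20) by a factor of at least $\gamma H_K\cos\theta_0/2\Gamma$. When $\Gamma<\gamma H_K\cos\theta_0$, the field (20) changes sign before the reversal is complete.

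In this example Eq. (19) can be sharpened. Equation (13) reduces to $\dot h=-\Gamma(h-\chi_0M)$, which has the form of the model of Ref. [6] without noise. Put $h=x\sin\theta\,e^{i(\varphi-\beta)}$, so that $\beta$ is the lag angle. Then

$$\dot\xi=x\sin\beta,\qquad \dot x=-\Gamma x+\Gamma\chi_0\cos\beta-x^2\cos\theta\sin\beta,\qquad x(0)=\chi_0. \tag{24}$$

The lower bounds below use only $x^2$, so zeros of $h$ cause no difficulty.

*Upper bound.* Let $\lambda$ be the positive root of $2\lambda(\lambda+\Gamma)=\Gamma\chi_0$. Set $\beta=\pi/4$ by a short pulse, and keep it there by choosing $\dot\varphi=\Gamma\chi_0/(\sqrt2\,x)$. Then

$$\dot x\ge-\Gamma x+(\Gamma\chi_0-x^2)/\sqrt2 .$$

The right side vanishes at $x=\sqrt2\lambda<\chi_0$. Hence $x\ge\sqrt2\lambda$ and $\dot\xi\ge\lambda$ throughout, so $t_{\min}\le\Delta/\lambda$.

*Lower bound for $\alpha_0\le1/4$.* Let $C$ be the smaller root of $C=1+\alpha_0C^2$. From $\dot x\le x^2-\Gamma x+\Gamma\chi_0$ we get $x\le C\chi_0$ for every field. The function $L_1=\xi+x^2/2\Gamma\chi_0$ then satisfies

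$$\dot L_1=x\Big[\Big(1-\frac{x^2\cos\theta}{\Gamma\chi_0}\Big)\sin\beta+\cos\beta\Big]-\frac{x^2}{\chi_0}\le x\sqrt{1+C^2}-\frac{x^2}{\chi_0}\le\frac{\chi_0(1+C^2)}4 .$$

Since $L_1(0)=\xi_0+\alpha_0/2$ and $L_1(t_r)\ge\xi_1$, the two bounds give

$$\frac{2-\alpha_0/\Delta}{1+C^2}\;\le\;\frac{t_{\min}}{t_p}\;\le\;\frac{1+\sqrt{1+2\alpha_0}}2. \tag{25}$$

For $\alpha_0=0.01$ and $\theta_0=\pi-\theta_1=0.1$, this places $t_{\min}$ between $0.989\,t_p$ and $1.005\,t_p$.

*Lower bound at any concentration.* Let $r=|h|$ and $L_2=1-\cos\theta+r^2/2\Gamma\chi_0$. Use $\sqrt2\,r\sin\theta\le\lambda\sin^2\theta+r^2/2\lambda$ and the definition of $\lambda$:

$$\dot L_2=r\sin\theta\,(\sin\beta+\cos\beta)-\frac{r^2}{\chi_0}\le\lambda\sin^2\theta+\frac{\lambda r^2}{\Gamma\chi_0}\le2\lambda L_2 .$$

Also $L_2(0)\le(1+\alpha_0)(1-\cos\theta_0)$. Therefore

$$\ln\frac{\sin(\theta_1/2)}{\sqrt{1+\alpha_0}\,\sin(\theta_0/2)}\le\lambda\,t_{\min}\le\ln\frac{\tan(\theta_1/2)}{\tan(\theta_0/2)},\qquad \lambda=\frac{\sqrt{\Gamma^2+2\Gamma\chi_0}-\Gamma}2. \tag{26}$$

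Thus $t_{\min}=\lambda^{-1}\ln(1/\theta_0)+O(1)$ as $\theta_0\to0$, and $\lambda$ is the exact maximal rate of escape from the easy axis.

All of these results concern the deterministic model (1)–(4), taken as valid at every precession frequency. Thermal noise is not included. The sharp value of $t_{\min}$ for splitting-dependent rates or for ensembles without axial symmetry remains open.

## APPENDIX A: DERIVATION OF EQ. (6)

Choose a closed interval $I\subset(0,\pi)$ that contains $[\theta_0,\theta_1]$ in its interior and on which $\omega_0$ and $\alpha$ are positive. The variables $n$ and $\sigma$ are bounded. So while $\theta\in I$, both $\dot\theta$ and $\dot\varphi-\omega_0$ are $O(c)$.

The functions $\tilde n$ and $\tilde\sigma$ are smooth, since they solve linear equations with smooth periodic coefficients and damping at least $\Gamma_0$. The deviations $a=n-\tilde n$ and $b=\sigma-\tilde\sigma$ obey

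$$\dot a=-\Gamma_\parallel a+O(c),\qquad \dot b=-(\Gamma_\perp+i\Omega)\,b+2i\,(\mathbf e\cdot\mathbf m)\,a+O(c).$$

Hence both are $O(c+e^{-\Gamma_0t/2})$, and

$$\dot\theta=c\,\big[f(\theta,\varphi)+O(c+e^{-\Gamma_0t/2})\big].$$

Here $f$ is independent of $c$, and $c\bar f=\alpha\omega_0\sin\theta$. Define

$$Z=\int_{\theta_0}^\theta\frac{d\theta'}{c\bar f(\theta')}-\frac1{\omega_0}\int_0^\varphi\Big(\frac{f(\theta,\varphi')}{\bar f(\theta)}-1\Big)d\varphi'.$$

The second term is periodic in $\varphi$, so it and its derivatives are bounded. Differentiation gives $\dot Z=1+O(c+e^{-\Gamma_0t/2})$, and so $Z=t\,[1+O(c)]+O(1)$.

At the lower end of $I$, $Z$ is negative and of order $1/c$. For small $c$ the angle therefore cannot leave there, and it must reach $\theta_1$. Setting $\theta=\theta_1$ gives Eq. (6).

## APPENDIX B: DERIVATION OF EQ. (19)

We set $\Gamma_0=1$, regard $k$, $A$, $A_p$ and $\omega_p$ as functions of $\xi$, and put $u=e^{i\varphi}$. The field enters only Eq. (12). Every field gives a continuous phase $\varphi(t)$, and every continuous piecewise linear phase is produced by some field.

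By Eq. (18), $|A|\le\varepsilon$ and $|\partial_\xi A|\le\varepsilon$. The function $p_0=1/A_p$ therefore satisfies

$$0<p_0\le\rho/\varepsilon,\qquad |p_0(a)-p_0(b)|\le(\rho^2/\varepsilon)\,|a-b|. \tag{B1}$$

The hypothesis of Eq. (19) implies $\varepsilon<1/(16\rho)$.

### 1. The polar angle is slow

Equations (11) and (13) give

$$\dot\xi(t)=-\mathrm{Im}\int_0^\infty k\big(\xi(t-s),s\big)\,\frac{\cosh\xi(t)}{\cosh\xi(t-s)}\,u^*(t)\,u(t-s)\,ds .$$

Suppose that $|\dot\xi|\le2\varepsilon$ before time $t$. The ratio of hyperbolic cosines is then at most $e^{2\varepsilon s}$, so $|\dot\xi(t)|\le\varepsilon/(1-2\varepsilon)<2\varepsilon$. By continuity, $|\dot\xi|\le2\varepsilon$ for all times and all fields. The same estimate gives $|h|\le2\varepsilon\sin\theta$.

For $|y-\xi(t)|\le2\varepsilon s$, the $y$ derivative of $k(y,s)\cosh\xi(t)/\cosh y$ is at most $2\varepsilon e^{-(1-2\varepsilon)s}$ in modulus. Replacing $\xi(t-s)$ by $\xi(t)$, we obtain

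$$\dot\xi=-\mathrm{Im}\int_0^\infty k\big(\xi(t),s\big)\,u^*(t)\,u(t-s)\,ds+R_1,\qquad |R_1|\le\frac{4\varepsilon^2}{(1-2\varepsilon)^2}\le8\varepsilon^2. \tag{B2}$$

### 2. Lower bound

For a fixed kernel, Parseval's identity bounds the integrated torque by the absorption peak, as in Ref. [11]. Our kernel varies with $\xi$, so we first localize in $\xi$ with Gaussian windows. This device is adapted from the wave-packet proof of the sharp Gårding inequality [16].

Let $G$ be the centered Gaussian density of variance $\varepsilon$. For each real $y$, put $g_y(t)=G(\xi(t)-y)^{1/2}u(t)$ on $[0,t_r]$ and $g_y=0$ elsewhere. Then

$$-\mathrm{Im}\int dt\int_0^\infty ds\;k(y,s)\,g_y^*(t)\,g_y(t-s)=\int\frac{d\omega}{2\pi}A(y,\omega)\,|\hat g_y(\omega)|^2\le A_p(y)\int|g_y|^2dt .$$

Multiply by $p_0(y)$ and integrate over $y$. The right side becomes $t_r$. On the left we use

$$[G(a-y)\,G(b-y)]^{1/2}=e^{-(a-b)^2/8\varepsilon}\,G\big(\tfrac{a+b}2-y\big).$$

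The result is

$$-\mathrm{Im}\int_0^{t_r}dt\int_0^tds\;\mathcal K\big(\xi(t),\xi(t-s),s\big)\,u^*(t)\,u(t-s)\le t_r, \tag{B3}$$

where

$$\mathcal K(a,b,s)=e^{-(a-b)^2/8\varepsilon}\,Q\big(\tfrac{a+b}2,s\big),\qquad Q=G*(p_0k),$$

and the convolution is in $\xi$.

We compare $\mathcal K$ with $pk$, where $p=G*p_0$. By Eqs. (18) and (B1), $|Q|\le\rho e^{-s}$, and $Q$ has Lipschitz constant at most $2\rho^2e^{-s}$. So for $|a-b|\le2\varepsilon s$,

$$|\mathcal K(a,b,s)-Q(a,s)|\le\big(\tfrac12\rho\varepsilon s^2+2\rho^2\varepsilon s\big)\,e^{-s}. \tag{B4}$$

Next,

$$Q(a,s)-p(a)k(a,s)=\int G(y)\,p_0(a+y)\,[k(a+y,s)-k(a,s)]\,dy .$$

Write $p_0(a+y)=p_0(a)+[p_0(a+y)-p_0(a)]$. In the first part, the term linear in $y$ integrates to zero and the remainder is at most $\frac12\rho\varepsilon e^{-s}$. The second part is at most $\rho^2\varepsilon e^{-s}$. Hence

$$|Q(a,s)-p(a)k(a,s)|\le\big(\rho^2+\tfrac12\rho\big)\,\varepsilon\,e^{-s}. \tag{B5}$$

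Now multiply Eq. (B2) by $p(\xi(t))$ and integrate over $[0,t_r]$. There are three contributions.

- The region $s>t$ contributes at most $\rho$.
- The remainder $R_1$ contributes at most $8\rho\varepsilon t_r$.
- By Eqs. (B3)–(B5), the region $s<t$ contributes at most $[1+(3\rho^2+\frac32\rho)\varepsilon]\,t_r$.

Since $\rho\ge1$, their sum gives

$$\int_{\xi_0}^{\xi_1}p\,d\xi\le(1+13\rho^2\varepsilon)\,t_r+\rho .$$

Finally, convolution with $G$ changes a primitive of $p_0$ by at most $\frac12(\rho^2/\varepsilon)\,\varepsilon=\rho^2/2$ at each point. So $\int_{\xi_0}^{\xi_1}p\,d\xi\ge t_p-\rho^2$, and the lower bound in Eq. (19) follows.

### 3. Upper bound

Introduce the levels $y_j=\xi_0+j\varepsilon$. Choose $\omega(t)=\dot\varphi=\omega_p(y_j)$ from the first passage of $y_j$ until the first passage of $y_{j+1}$. By Eq. (12) and the bound on $|h|$, the required field has the form (20).

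The jumps of $\omega$, including the one at $t=0$, have total size at most $\nu$. A jump of size $J$ at time $t'$ contributes at most $J(s-t+t')$ to $|\varphi(t)-\varphi(t-s)-\omega(t)s|$, and only when $0<t-t'<s$. Its integral over $t$ is $Js^2/2$. Equation (B2) therefore becomes

$$\dot\xi=A\big(\xi,\omega(t)\big)+R_1+R_2,\qquad \int|R_2|\,dt\le\varepsilon\nu\int_0^\infty\frac{s^2}2\,e^{-s}ds=\varepsilon\nu. \tag{B6}$$

During stage $j$, let $d=|\xi-y_j|$. As long as $d\le1/(2\rho)$, we have

$$A\ge\frac\varepsilon\rho-\varepsilon d\ge\frac{\varepsilon}{2\rho}\ge|R_1| ,$$

so $\dot\xi\ge-|R_2|$. Thus $\xi$ cannot fall more than $\varepsilon\nu$ below $y_j$. Since $\varepsilon(1+\nu)<1/(2\rho)$, continuity shows that $d\le\varepsilon(1+\nu)$ throughout the stage.

It follows that $A(\xi,\omega)\ge A_p(\xi)-2\varepsilon^2(1+\nu)$. Multiplying Eq. (B6) by $p_0$ gives

$$p_0\,\dot\xi\ge1-2\rho(5+\nu)\varepsilon-(\rho/\varepsilon)\,|R_2| .$$

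Integration shows that $\xi_1$ is reached, and that $t_p\ge[1-2\rho(5+\nu)\varepsilon]\,t_r-\rho\nu$. This is the upper bound in Eq. (19).

### 4. Finiteness of $\nu$

The expression (9) is even in $\sin\theta$. Hence $A$ is real analytic in $\omega$ and in $\cos\theta$, on a neighborhood of $[-1,1]$. Since $A\to0$ uniformly as $|\omega|\to\infty$ and $\min A_p>0$, the maximum is attained in a fixed bounded interval of $\omega$.

The smallest maximizer $\omega_p$ is therefore a bounded, globally subanalytic function of $\cos\theta$. By the monotonicity theorem [17], the domain of such a function splits into finitely many points and intervals, on each of which the function is monotone. Its total variation is thus finite.
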